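\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,fullpage,enumitem,hyperref}
\setlist[enumerate]{label={\rm(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}

\title{Slopes of modular forms and moduli spaces of O'Grady tenfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the moduli spaces of polarized hyperk\"ahler manifolds of OG10-type are uniruled in degrees $2$ and $4$, and in degree $30$ with divisibility three. The last space is one of the three that Gritsenko, Hulek and Sankaran conjectured to be unirational. The main tool is a recursive lower bound for the weight of an orthogonal modular form that vanishes on all $(-2)$-divisors. We then prove the generalized Franchetta conjecture in codimension two for two locally complete families of O'Grady tenfolds. No projective model of these manifolds is needed.
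\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The moduli space of polarized K3 surfaces is unirational in small degree and of general type in large degree. Unirationality comes from explicit equations for the general surface. For O'Grady's ten-dimensional hyperk\"ahler manifolds, no such description of a general polarized member is known, and the small degrees are much less understood.

Let $M_{2d}^\gamma$ denote the moduli space of manifolds of OG10-type with a primitive polarization of Beauville--Bogomolov degree $2d$ and divisibility $\gamma\in\{1,3\}$. It has dimension $21$. Gritsenko, Hulek and Sankaran \cite{GHS} proved that $M^1_{2d}$ is of general type unless $d$ is a power of two. Barros, Beri, Brakkee and Flapan \cite{BBBF} extended the general type results to divisibility three. In the opposite direction, there is the following expectation.

\begin{conjecture}[{\cite[4.3]{GHS}}]\label{conj:ghs}
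The spaces $M^3_{12}$, $M^3_{30}$ and $M^3_{48}$ are unirational.
\end{conjecture}

A unirational parametrization of $M_{12}^3$ was found very recently \cite{JS}. We are not aware of another case in which the Kodaira dimension had been shown to be negative. Our first result provides three.

\begin{theorem}[Thm.\ \ref{thm:uniruled}]\label{thm:intro1}
The moduli spaces $M_2^1$, $M_4^1$ and $M_{30}^3$ are uniruled. In particular, they have Kodaira dimension $-\infty$.
\end{theorem}

In degree $30$, this is the Kodaira dimension predicted by Conjecture \ref{conj:ghs}. We do not prove unirationality, and our estimates do not decide the cases $M^3_{48}$ and $M^1_8$.

The proof uses an invariant $s(L)$ of an even lattice $L$ of signature $(2,N)$, which we call its slope. It is the infimum of $k/m$ over the modular forms of weight $k$ that vanish to order at least $m$ on all $(-2)$-divisors. Uniruledness follows from $s(L)>N$. The volume of the $(-2)$-divisors bounds $s(L)$ from below, but for $M_4^1$ and $M_{30}^3$ it is only about $18.3$ and $20.1$. We improve the bound by restricting forms to flags of other Heegner divisors. The same estimate holds on each member of the flag, and it forces additional vanishing of the original form.

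\begin{remark}
The volume criterion for uniruledness goes back to Gritsenko and Hulek \cite{GH}. Its formulation through Eisenstein series is used by Barros, Beri, Flapan and Williams \cite{BBFW}, and it is already enough for the space $M_2^1$. Restricting a form after dividing by its zeros is the quasi-pullback of \cite{BKPS}, and iterated restrictions to the strata of an arrangement occur in Looijenga's work \cite{Loo}. Our contribution at this point is to combine the two.
\end{remark}

Our second result concerns algebraic cycles. The following extension of O'Grady's conjecture for K3 surfaces was proposed in \cite{BL,FLV}.

\begin{conjecture}[Generalized Franchetta conjecture]\label{conj:franchetta}
Let $\cU$ be the universal family over a moduli stack of polarized hyperk\"ahler manifolds, and let $z\in\CH^*(\cU)$. If the restriction of $z$ to a fiber is homologically trivial, then this restriction is zero.
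\end{conjecture}

The cases proved in \cite{FLV} rely on projective models, and we know of no earlier case for a locally complete family of OG10-type.

\begin{theorem}[Thm.\ \ref{thm:og10franchetta}]\label{thm:intro2}
Conjecture \ref{conj:franchetta} holds in codimension two for $M_2^1$ and $M_{12}^3$. More precisely, the restriction of any $z\in\CH^2(\cU)$ to any fiber $(X,h)$ is a linear combination of $h^2$ and $c_2(X)$ in $\CH^2(X)$.
\end{theorem}

We deduce this from the following criterion.

\begin{theorem}[Thm.\ \ref{thm:criterion}]\label{thm:intro3}
Let $\cU$ be the universal family over a component of the moduli stack of polarized manifolds of OG10-type or of K3$^{[n]}$-type with $n\geq2$. If the coarse space of $\cU$ is uniruled, then Conjecture \ref{conj:franchetta} holds for $\cU$ in codimension two.
\end{theorem}

The closest earlier result is due to Lu \cite{Lu}, who used the work of Bergeron and Li \cite{BL} to treat K3 surfaces with rationally connected universal family. We follow that strategy. The additional step is to show that the maximal rationally connected fibration of a uniruled universal family contracts the hyperk\"ahler fibers.

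Section \ref{sec:background} collects the results that we quote. Section \ref{sec:degrees} contains the volume estimate and the recursion, and Section \ref{sec:slopes} applies them to the O'Grady lattices. Theorem \ref{thm:intro1} is proved in Section \ref{sec:uniruled}, where we also treat the universal families. Theorems \ref{thm:intro2} and \ref{thm:intro3} are proved in Section \ref{sec:franchetta}.

\subsection{Conventions}
Varieties are complex, and Chow groups have rational coefficients. A moduli space always means a connected component of it. The \emph{discriminant} of an even lattice $L$ is $|L^\vee/L|$, and a \emph{root} is a vector of $L$ of square $-2$.

\section{Background}\label{sec:background}

\subsection{Modular forms and Heegner divisors}
Let $L$ be an even lattice of signature $(2,N)$ with $N\geq 3$. Let $D=D_L$ be a component of its period domain, and let $D^\bullet\subset L\otimes\mathbb C$ be the punctured cone over $D$. A \emph{form of weight $k$} is a non-zero holomorphic function on $D^\bullet$ that is homogeneous of degree $-k$ and invariant under some subgroup of finite index in $\mathrm O^+(L)$. Forms are sections of powers of the Hodge bundle $\lambda$, which is ample on Baily--Borel compactifications. The boundary of these compactifications has codimension at least two. There is an isomorphism $K_D\simeq\lambda^N$, equivariant up to sign.

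Let $H$ be a divisor on $D$ that is invariant under a neat subgroup $\Gamma$ of finite index. We set
\[
\deg H=\frac{(\Gamma\backslash H)\cdot\lambda^{N-1}}{\lambda^N},
\]
computed on the Baily--Borel compactification of $\Gamma\backslash D$. This ratio of volumes is independent of $\Gamma$ and non-negative for effective $H$. The divisor of a form of weight $k$ has degree $k$.

A vector $r\in L^\vee$ of negative square defines a hyperplane $r^\perp\subset D$. If $r$ is a root, we call $r^\perp$ a \emph{mirror}. Given a coset $\mu\in L^\vee/L$ and $t>0$ with $\mu^2\equiv-2t \bmod 2$, put
\[
H(\mu,t)=\sum_{r\in\mu,\ r^2=-2t}r^\perp .
\]
Each hyperplane in this sum occurs once if $2\mu\neq0$, and twice otherwise. We need the following form of Siegel's formula.

\begin{theorem}[{\cite{Kud}, \cite{BKuhn}, \cite{BKuss}}]\label{thm:siegel}
Let $\Delta$ be the discriminant of $L$, let $\kappa=N/2+1$, and let $C_N=(2\pi)^\kappa/\Gamma(\kappa)$. Then
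\[
\deg H(\mu,t)=\frac{C_N\,t^{N/2}}{\sqrt\Delta}\,\mathfrak S,
\]
where, for any $r_0\in\mu$, the singular series is
\[
\mathfrak S=\sum_{q\geq1}q^{-2\kappa}\sum_{a\in(\bbZ/q)^\times}\ \sum_{x\in L/qL}
\exp\Big(\frac{2\pi i a}{q}\Big(\frac{(x+r_0)^2}{2}+t\Big)\Big).
\]
\end{theorem}

As a check on the normalization, the mirrors of the even unimodular lattice of signature $(2,26)$ get degree $12$, which is the weight of Borcherds' form.

\subsection{Moduli spaces}\label{sec:moduli}
Consider manifolds of dimension $2n\geq4$ of K3$^{[n]}$-type or of OG10-type. Their odd cohomology vanishes and their automorphisms act faithfully on $H^2$; for OG10-type, see \cite{dCRS,MW}. Let $\Lambda$ be the Beauville--Bogomolov lattice, $h\in\Lambda$ a primitive polarization and $L=h^\perp$, of signature $(2,N)$.

By the Torelli theorem \cite[Thm.\ 8.4]{MarS}, the coarse moduli space $M$ is a dense open subset of $\Gamma\backslash D$, where $\Gamma$ is the polarized monodromy group. This group contains the reflections in all roots of $L$ \cite{MarS,Ono}. Moreover, every class of square $-2$ in $\Lambda$ is proportional to a stably prime exceptional class \cite{MarP,MO}.

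Adding a level structure gives a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index, an open subset $B\subset\Gamma'\backslash D$ and a family $f\colon\cX\to B$ with an action of $G=\Gamma/\Gamma'$. The universal family is $\cU=[\cX/G]$, so that $\CH^*(\cU)=\CH^*(\cX)^G$.

\begin{theorem}[{\cite[Sec.\ 6 and Thm.\ 8.1.1]{BL}}]\label{thm:BL}
In this situation, where $N\in\{20,21\}$, the following hold.
\begin{enumerate}
\item The groups $H^1(\Gamma',\bbQ)$, $H^1(\Gamma',L_\bbQ)$ and $H^3(\Gamma',\bbQ)$ vanish.
\item If $z\in\CH^2(\cX)$ is homologically trivial on the fibers, then its rational cohomology class vanishes over a dense open subset of $B$.
\end{enumerate}
\end{theorem}

Part (ii) comes from the generation of cohomology in low degree by special cycles with coefficients, which rests on Arthur's classification. Theorem \ref{thm:BL} is used only in Section \ref{sec:franchetta}.

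\subsection{The O'Grady lattices}\label{sec:lattices}
For OG10-type, we have $\Lambda=U^3\oplus E_8(-1)^2\oplus A_2(-1)$ by \cite{Rap}. The orbit of $h$ depends only on $(2d,\gamma)$, see \cite{GHS}. If $\gamma=1$, then
\[
L=U^2\oplus E_8(-1)^2\oplus A_2(-1)\oplus\langle-2d\rangle .
\]
Thus $L^\vee/L=\bbZ/3\oplus\bbZ/2d$, with orthogonal generators of squares $-2/3$ and $-1/2d$.

If $\gamma=3$, then $2d=18j-6$ and we may take $h=3u+3ju'+\alpha+2\beta$. Here $u,u'$ is the standard basis of a copy of $U$, and $\alpha,\beta$ are simple roots of $A_2(-1)$. The complement of $h$ in $U\oplus A_2(-1)$ has the basis $\alpha,\ \beta+u',\ u-ju'$, with Gram matrix
\[
\begin{pmatrix}-2&1&0\\1&-2&1\\0&1&-2j\end{pmatrix}.
\]
Thus $L^\vee/L$ is cyclic of order $6j-2$, with a generator of square $-3/(6j-2)$. In both cases, we write $L=L^\gamma_{2d}$.

\section{Degrees of Heegner divisors and slopes}\label{sec:degrees}

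We first turn Theorem \ref{thm:siegel} into a bound that depends only on the rank and the discriminant. Set
\[
c(N,\Delta)=C_N\big(\Delta^{-1/2}-1.3\cdot2^{-N/2-1}\big).
\]
The constants that we need are, to three decimal places,
\[
\begin{array}{c|cccccc}
N&21&20&19&18&17&16\\\hline
C_N&126.924&166.041&212.106&264.263&320.698&378.528
\end{array}
\]

\begin{lemma}\label{lem:degree}
Let $L$ have signature $(2,N)$ with $N\geq16$ and discriminant $\Delta\leq100$.
\begin{enumerate}
\item The union of the mirrors has degree at least $c(N,\Delta)/2$.
\item The part of $H(\mu,t)$ given by the vectors that are primitive in $L^\vee$ has degree at least $c(N,\Delta)\,t^{N/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\sqrt\Delta\,2^{-\kappa}$, so that $\eta<0.02$. Multiply the innermost sum of $\mathfrak S$ by its complex conjugate and substitute the difference $y$ of the two summation variables. This bounds the square of its absolute value by
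\[
q^{2\kappa}\cdot\#\{y\in L/qL\mid (y,L)\subset q\bbZ\}\leq q^{2\kappa}\Delta .
\]
Since $\kappa\geq9$, it follows that
\[
|\mathfrak S-1|\leq\sqrt\Delta\sum_{q\geq2}\varphi(q)q^{-\kappa}\leq1.1\,\eta .
\]
The union of the mirrors is $\frac12H(0,1)$, which proves (i).

An imprimitive vector of $\mu$ has the form $pr'$ with $p$ prime. The vector $r'$ has square $-2t/p^2$ and lies in one of at most $\Delta$ cosets. Hence the imprimitive vectors contribute at most $C_Nt^{N/2}\Delta^{-1/2}$ times
\[
(1+1.1\eta)\,\Delta\sum_pp^{-N}\leq4.2\,\eta^2\leq0.1\,\eta .
\]
Subtracting this gives (ii).
\end{proof}

\begin{definition}
The \emph{slope} $s(L)$ is the infimum of $k/m$ over all pairs $(k,m)$ with $m>0$ for which some form of weight $k$ vanishes to order at least $m$ along every mirror.
\end{definition}

Let $r\in L^\vee$ be primitive with $r^2=-2t<0$. Then $L'=L\cap r^\perp$ has discriminant $2t\Delta$, and its period domain is the hyperplane $r^\perp$. This hyperplane is not a mirror if $t\notin\{1,1/4\}$. If a form $F$ of weight $k$ has order $\nu$ along $r^\perp$, its \emph{leading coefficient}
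\[
F'=\frac{F(z)}{(r,z)^\nu}\Big|_{r^\perp}
\]
is a form of weight $k+\nu$ for $L'$. Leading coefficients make sense for all non-zero holomorphic functions and are multiplicative. In particular, if $F$ vanishes to order at least $m$ along the mirrors of $L$, then $F'$ does so along the mirrors of $L'$.

\begin{proposition}\label{prop:recursion}
Let $L$ be as in Lemma \ref{lem:degree} and put $c=c(N,\Delta)$. Then $s(L)\geq c/2$.

Moreover, let $\mu^2\equiv-2t \bmod 2$, where $t>0$ and $t\notin\{1,1/4\}$. Assume that $s(L\cap r^\perp)\geq s'$ for all $r\in\mu$ of square $-2t$ that are primitive in $L^\vee$. Then
\[
s(L)\geq\frac{c/2+vs'}{1+v}
\]
for $0\leq v\leq ct^{N/2}$ if $2\mu\neq0$, and for $0\leq v\leq\frac12ct^{N/2}$ if $2\mu=0$.
\end{proposition}

\begin{proof}
Let $F$ have weight $k$ and vanish to order at least $m$ along the mirrors. The mirrors contribute at least $mc/2$ to $\deg\operatorname{div}F=k$. Along each of the hyperplanes $r^\perp$, the leading coefficient of $F$ has weight at least $ms'$. So $F$ has order at least $\max(0,ms'-k)$ there. Lemma \ref{lem:degree} now gives $k\geq mc/2+v(ms'-k)$.
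\end{proof}

\section{Slopes of the O'Grady lattices}\label{sec:slopes}

This section is devoted to the following estimates. All decimals in its computations are rounded down.

\begin{theorem}\label{thm:slopes}
We have
\[
s(L_{12}^3)>31,\qquad s(L_2^1)>26,\qquad s(L_{30}^3)>21,\qquad s(L_4^1)>21 .
\]
\end{theorem}

\subsection{Degrees 12, 2 and 30}
The lattice $L^3_{12}$ has discriminant $4$, so $s(L^3_{12})\geq c(21,4)/2\geq31.7$.

The lattice $L_2^1$ has discriminant $6$ and a coset of order six and square $-7/6$. The corresponding lattices $L'$ have discriminant $7$. We have
\[
c(21,6)/2\geq25.87,\qquad c(21,6)(7/12)^{21/2}\geq0.18,\qquad c(20,7)/2\geq31.32 .
\]
Proposition \ref{prop:recursion} gives
\[
s(L_2^1)\geq\frac{25.87+0.18\cdot31.32}{1.18}\geq26.7 .
\]

The lattice $L=L^3_{30}$ has discriminant $10$, and its coset of order two has square $-3/2$ modulo $2$. Let $r$ be a primitive vector of this coset with $r^2=-3/2$. Then $L'=L\cap r^\perp$ has discriminant $15$. Choose $x\in L$ with $(x,r)=1$. The projection of $x$ to $r^\perp$ lies in $L'^\vee$ and has square $x^2+2/3\equiv-4/3 \bmod 2$. Its coset is not $2$-torsion. So Proposition \ref{prop:recursion} applies to $L'$ with $t=2/3$, and the resulting lattices have discriminant $20$. We have
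\[
c(20,15)/2\geq21.38,\qquad c(20,15)(2/3)^{10}\geq0.74,\qquad c(19,20)/2\geq23.61,
\]
and therefore
\[
s(L')\geq\frac{21.38+0.74\cdot23.61}{1.74}\geq22.32 .
\]
Finally, $c(21,10)/2\geq20.03$ and $\frac12c(21,10)(3/4)^{21/2}\geq0.97$. Hence
\[
s(L_{30}^3)\geq\frac{20.03+0.97\cdot22.32}{1.97}\geq21.15 .
\]

\subsection{Degree 4}
Let $L=L_4^1$, which has discriminant $12$. Here we use longer flags, and we also keep track of the mirrors that contain them. Fix the coset $\mu=(1,2)\in\bbZ/3\oplus\bbZ/4$. It has order six and square $-5/3$.

For a partition $\pi=(a_1,\dots,a_j)$ of an integer $l\geq0$, put
\[
\sigma(\pi)=\sum_i\frac{a_i}{a_i+1},\qquad
\Delta(\pi)=4\,(3-\sigma(\pi))\prod_i(a_i+1).
\]
We only consider partitions with $\sigma(\pi)<5/2$.

\begin{definition}
A \emph{configuration of type $\pi$} is a sequence $r_1,\dots,r_l\in\mu$ that spans a primitive sublattice of $L^\vee$ and is divided into blocks of sizes $a_1,\dots,a_j$, not necessarily consecutive, such that $r_i^2=-5/3$ and, for $i\neq i'$,
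\[
(r_i,r_{i'})=\begin{cases}-2/3&\text{if $r_i$ and $r_{i'}$ are in the same block,}\\ \phantom{-}1/3&\text{otherwise.}\end{cases}
\]
\end{definition}

The difference of two vectors in the same block is a root. For $y=\sum y_ir_i$, let $S=\sum y_i$, and let $S_1,\dots,S_j$ be the sums of the $y_i$ over the blocks. Then
\begin{equation}\label{eq:norm}
-y^2=\sum_iy_i^2+\sum_\iota S_\iota^2-\frac{S^2}3 .
\end{equation}
This quadratic form is positive definite of determinant $(1-\sigma(\pi)/3)\prod(a_i+1)$. So the orthogonal complement $L_\pi\subset L$ of the configuration has signature $(2,21-l)$ and discriminant $\Delta(\pi)$. Put $c(\pi)=c(21-l,\Delta(\pi))$.

\begin{lemma}\label{lem:unique}
The only vectors of $\mu$ of square $-5/3$ in the rational span of a configuration are $r_1,\dots,r_l$.
\end{lemma}

\begin{proof}
Let $y=\sum y_ir_i$ be such a vector. By primitivity the $y_i$ are integers, and $S\equiv1 \bmod 6$ since $\mu$ has order six. Applying the Cauchy--Schwarz inequality twice to \eqref{eq:norm} gives
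\[
\frac53\geq\sum_\iota\Big(1+\frac1{a_\iota}\Big)S_\iota^2-\frac{S^2}{3}\geq S^2\Big(\frac1{\sigma(\pi)}-\frac13\Big)>\frac{S^2}{15}.
\]
Hence $S=1$. Then $\sum y_i^2+\sum S_\iota^2=2$, and both sums are positive. So exactly one $y_i$ is non-zero, and it equals $1$.
\end{proof}

\begin{lemma}\label{lem:extension}
Fix a configuration of type $\pi$ with $l\leq5$ and $\Delta(\pi)\leq100$. Choose one of its blocks or a new empty block, and let $\pi'$ be the partition obtained by enlarging this block by one. Consider the vectors $x$ that extend the configuration accordingly. The hyperplanes $x^\perp\subset D_{L_\pi}$ have total degree at least
\begin{equation}\label{eq:v}
c(\pi)\Big(\frac{\Delta(\pi')}{2\Delta(\pi)}\Big)^{(21-l)/2}.
\end{equation}
Different vectors $x$ give different hyperplanes, also for different choices of the block.
\end{lemma}

\begin{proof}
The products of vectors of $\mu$ with the $r_i$ lie in $\frac13+\bbZ$. By primitivity, the map $L\to\bbZ^l$ given by the $r_i$ is surjective. So the vectors of $\mu$ that have the required products with $r_1,\dots,r_l$ form a coset of $L_\pi$.

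Orthogonal projection identifies $L^\vee/\langle r_1,\dots,r_l\rangle$ with $L_\pi^\vee$, and it maps this coset bijectively onto a coset $\mu'\in L_\pi^\vee/L_\pi$. Put $2t=\Delta(\pi')/\Delta(\pi)$. Comparing Gram determinants shows that the projection $x'$ of $x$ satisfies $x'^2+2t=x^2+5/3$, which is an even integer. The extended sequence spans a primitive sublattice if and only if $x'$ is primitive in $L_\pi^\vee$. Thus Lemma \ref{lem:degree}(ii), applied to $H(\mu',t)$, gives \eqref{eq:v}. The last assertion is Lemma \ref{lem:unique} for the extended configuration.
\end{proof}

Now let $F$ be a form for $L$ that vanishes to order at least $m$ along all mirrors. Given a configuration of type $\pi$, take the leading coefficients along $r_1^\perp,\dots,r_l^\perp$ in turn. The result is a form $F_\pi$ for $L_\pi$, whose weight we write as $mw$. We say that a number $b(\pi)$ is a \emph{bound for $\pi$} if $w\geq b(\pi)$ for all configurations of type $\pi$.

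\begin{lemma}\label{lem:orders}
The form $F_\pi$ vanishes to order at least
\begin{enumerate}
\item $m$ along the mirrors of $L_\pi$;
\item $ma$ along $x^\perp$, if $x$ extends a block of size $a$;
\item $m(b(\pi')-w)$ along $x^\perp$, if the extended configuration has type $\pi'$ and $b(\pi')$ is a bound for $\pi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have already seen (i), and (iii) follows from the formula for the weight of a leading coefficient. For (ii), note that $F$ is divisible by $\prod_i(x-r_i,z)^m$, where $r_i$ runs through the block. Each of these $a$ linear forms restricts to the non-zero form $(x,z)$ on $L_\pi\otimes\mathbb C$. We conclude by multiplicativity.
\end{proof}

Let $v(\pi')$ be a non-negative lower bound for the sum of \eqref{eq:v} over the blocks whose enlargement turns $\pi$ into $\pi'$. Choose disjoint sets $I$ and $J$ of such partitions $\pi'$, all with $\Delta(\pi')/2\Delta(\pi)\notin\{1,1/4\}$. We use Lemma \ref{lem:orders}(ii) for $\pi'\in I$, writing $a(\pi')$ for the size of the block before it is enlarged, and Lemma \ref{lem:orders}(iii) for $\pi'\in J$. Taking the degree of the divisor of $F_\pi$ gives
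\[
w\geq\frac{c(\pi)}2+\sum_{\pi'\in I}a(\pi')v(\pi')+\sum_{\pi'\in J}v(\pi')\,(b(\pi')-w).
\]
Therefore
\begin{equation}\label{eq:bound}
\frac{c(\pi)/2+\sum_{I}a(\pi')v(\pi')+\sum_{J}v(\pi')b(\pi')}{1+\sum_{J}v(\pi')}
\end{equation}
is a bound for $\pi$. In the following table, the last entry of each row is obtained from \eqref{eq:bound} and the rows above it.

\begin{center}\small
\begin{tabular}{c|c|c|l|l|c}
$\pi$&$\Delta(\pi)$&$c(\pi)/2$&$\pi'\in I$: $a\cdot v$&$\pi'\in J$: $v$&$b(\pi)$\\\hline
$2111$&80&20.67&$3111$: $2\cdot0.69$;\ \ $2211$: $1\cdot2.08$&&24.13\\
$221$&84&20.16&$321$: $2\cdot1.73$;\ \ $222$: $1\cdot1.17$&&24.79\\
$1111$&64&19.75&&$2111$: 2.90&23.00\\
$211$&64&19.75&$311$: $2\cdot0.72$&$221$: 2.20;\ \ $2111$: 0.72&23.75\\
$22$&60&20.41&$32$: $2\cdot1.68$&$221$: 1.96&24.44\\
$111$&48&18.90&&$211$: 2.95;\ \ $1111$: 0.98&22.61\\
$21$&44&19.75&$31$: $2\cdot0.67$&$22$: 1.25;\ \ $211$: 2.24&23.34\\
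$11$&32&18.65&&$21$: 2.12;\ \ $111$: 2.42&22.17\\
$2$&28&19.94&$3$: $2\cdot0.59$&$21$: 4.03&22.89\\
$1$&20&18.51&&$2$: 1.04;\ \ $11$: 3.97&21.68\\
$\varnothing$&12&18.29&&$1$: 5.39&21.14
\end{tabular}
\end{center}

The other partitions that occur are $3$, $31$, $32$, $311$, $321$, $222$, $3111$ and $2211$. They have $\Delta=36$, $56$, $76$, $80$, $104$, $108$, $96$ and $96$, respectively. Every partition used has $\sigma\leq7/3$, and every ratio $\Delta(\pi')/2\Delta(\pi)$ used lies in $[3/5,5/6]$. So all hypotheses are satisfied. The last row says that $s(L_4^1)\geq21.14$, which finishes the proof of Theorem \ref{thm:slopes}.

\section{Uniruledness}\label{sec:uniruled}

We keep the notation of Section \ref{sec:moduli}. Let $\overline M$ be the Baily--Borel compactification of $\Gamma\backslash D$, and let $\widetilde M\to\overline M$ be a projective resolution. The $\bbQ$-line bundle $\lambda$ is big on $\widetilde M$. Recall from \cite{BDPP} that a smooth projective variety is uniruled if and only if its canonical class is not pseudo-effective.

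\subsection{The moduli spaces}

\begin{theorem}\label{thm:uniruled}
If $s(L)>N$, then $M$ is uniruled. In particular, $M_2^1$, $M_4^1$ and $M_{30}^3$ are uniruled.
\end{theorem}

\begin{proof}
Suppose that $K_{\widetilde M}$ is pseudo-effective, and let $\varepsilon>0$ be rational. Then $m(K_{\widetilde M}+\varepsilon\lambda)$ has a non-zero section for some sufficiently divisible $m$. Restrict this section to the smooth locus of $\Gamma\backslash D$, pull it back to $D$, and extend it by Hartogs' theorem. As $K_D\simeq\lambda^N$, we obtain a form of weight $m(N+\varepsilon)$. The map $D\to\Gamma\backslash D$ is ramified along every mirror, so this form vanishes there to order at least $m$. Hence $s(L)\leq N+\varepsilon$ for all $\varepsilon$, a contradiction. The second assertion follows from Theorem \ref{thm:slopes}.
\end{proof}

\subsection{The universal families}
Let $W$ be a smooth projective model of the coarse space $\cX/G$ of $\cU$. The relative canonical bundle of $\cU$ is the pullback of $\lambda^n$, so the threshold $N$ should be replaced by $N+n$. For the corresponding dictionary between pluricanonical forms and modular forms, see Ma \cite{Ma}. We need a version for pseudo-effectivity, and we begin with local models at all points of $D$.

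\begin{lemma}\label{lem:local}
Every $p\in D$ has a neighborhood $V$ with a smooth proper marked family $\cX_V\to V$, whose period map is the inclusion and on whose general fiber $h$ is ample, such that the following hold.
\begin{enumerate}
\item The classifying map $g\colon\cX_V\dashrightarrow W$ is meromorphic.
\item Assume that $p$ is very general on a mirror $\delta^\perp$, and let $\tau$ be the reflection in $\delta$. Near a general point of the central fiber, $\cX_V$ is a product $P\times V$ on which $g$ factors meromorphically through $P\times V/\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the surjectivity of the period map \cite{Huy}, there is a marked manifold $X$ with period $p$, and it is projective because $h^2>0$. After applying reflections in prime exceptional divisors to the marking and passing to a birational model, we may assume that $h$ is nef and big, see \cite[Sec.\ 6]{MarS} and \cite{MZ}. Let $\cX_V\to V$ be the universal deformation of $(X,h)$. Its very general fiber has Picard number one, so $h$ is ample on the general fiber.

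Choose $k$ such that $kh$ is very ample on all members of $M$ and defines a birational morphism $X\to Y$ onto a normal variety. The higher cohomology of $kh$ vanishes. After shrinking $V$, we therefore get a morphism $\cX_V\to\mathbb P^r\times V$, and hence a holomorphic map from $V$ to the Chow variety of $\mathbb P^r$.

Let $\mathcal C$ be the closure of the variety of pairs consisting of an embedded member of $M$ and a point on it. Then $g$ is the composition of a holomorphic map $\cX_V\to\mathcal C$ with a $\mathrm{PGL}_{r+1}$-invariant rational map $\mathcal C\dashrightarrow W$. The latter is defined over a dense Zariski open subset of $\cX/G$. This subset meets the image of $\cX_V$, which contains an analytic open set. This proves (i).

In the situation of (ii), the classes $h$ and $\delta$ span $\Pic(X)_\bbQ$, and $X\to Y$ contracts exactly one prime divisor, whose class is proportional to $\delta$. By Namikawa \cite{Nam} and Markman \cite{MarG,MarP}, the map $\Def(X)\to\Def(Y)$ is the quotient by $\tau$. Moreover, the contraction extends to a bimeromorphic morphism from the Kuranishi family of $X$ to the pullback of the Kuranishi family $\cY$ of $Y$.

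Near a general point of $X$, the family $\cX_V$ is thus the pullback of a smooth morphism to $V/\tau$. The involution of $\cY\times_{\Def(Y)}V$ induces birational maps between the fibers of $\cX_V$ over $t$ and $\tau(t)$. For very general $t$, these fibers have Picard number one, so the maps are polarized isomorphisms. Hence $g$ is invariant under the involution and descends to the quotient.
\end{proof}

\begin{proposition}\label{prop:universal}
If $s(L)>N+n$, then $W$ is uniruled.
\end{proposition}

\begin{proof}
Suppose that $K_W$ is pseudo-effective. Then $W$ carries a singular volume form $\Omega$ whose density in holomorphic coordinates has plurisubharmonic logarithm. This property is preserved by pullback along generically \'etale meromorphic maps from manifolds, since plurisubharmonic functions extend across analytic sets of codimension two.

A point $z\in D^\bullet$ determines a symplectic form $\omega_z$ on the corresponding marked manifold. Up to sign, it also determines a generator $\theta_z$ of the fiber of $K_D\simeq\lambda^N$. On a family as in Lemma \ref{lem:local}, write
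\[
g^*\Omega=e^{u}\,|\omega_z^n\wedge\theta_z|^2 .
\]
The function $u$ is plurisubharmonic, so it is constant on the compact fibers and depends only on $z$. By the Torelli theorem, the functions defined by the various local families agree over the dense open set where $h$ is ample, whose complement is analytic. They therefore glue to a $\Gamma$-invariant plurisubharmonic function $u$ on $D^\bullet$, which satisfies
\[
u(tz)=u(z)-(N+n)\log|t|^2 .
\]

In the situation of Lemma \ref{lem:local}(ii), the form $g^*\Omega$ is pulled back from a volume form on $P\times V/\tau$ with locally bounded density. The Jacobian of $V\to V/\tau$ vanishes along $\delta^\perp$. Hence
\[
u(z)\leq\log|(\delta,z)|^2+O(1)
\]
near a very general point of every mirror $\delta^\perp$.

Thus $u$ defines a singular metric with semipositive curvature on $(N+n)\lambda$ over $\Gamma\backslash D$. It extends to the normal variety $\overline M$, as the boundary has codimension at least two, and we pull it back to $\widetilde M$. Let $R_i\subset\widetilde M$ be the strict transforms of the images of the mirrors, and let $e_i$ be the corresponding ramification indices. The curvature current has generic Lelong number at least $1/e_i$ along $R_i$. By Siu's decomposition,
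\[
(N+n)\lambda-\sum_iR_i/e_i
\]
is pseudo-effective. Adding $\varepsilon\lambda$ for a rational $\varepsilon>0$ makes it big. A section of its $m$-th multiple is then a form of weight $m(N+n+\varepsilon)$ that vanishes to order at least $m$ along the mirrors. It follows that $s(L)\leq N+n$, a contradiction.
\end{proof}

\section{Cycles of codimension two on the universal family}\label{sec:franchetta}

Let $\rho\colon W\dashrightarrow R$ be the maximal rationally connected fibration, with $R$ smooth and projective. The map $\rho$ is almost holomorphic, and $K_R$ is pseudo-effective by \cite{GHSt,BDPP}.

\begin{lemma}\label{lem:mrc}
If $W$ is uniruled, then the composition $\psi\colon\cX\dashrightarrow W\dashrightarrow R$ is constant on a very general fiber $X$ of $f\colon\cX\to B$.
\end{lemma}

\begin{proof}
Consider the cotangent sequence
\[
0\to\cO_X^{\oplus N}\to\Omega_\cX|_X\to\Omega_X\to0 .
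\]
The Kodaira--Spencer map is injective and $H^0(X,T_X)=0$. Hence $H^0(X,T_\cX|_X)=0$.

Let $\mathcal N\subset\Omega_\cX|_X$ be the saturated subsheaf defined by $\psi^*\Omega_R$, and let $\mathcal Q$ be the quotient. Since $W$ is uniruled, $\mathcal Q$ has positive rank. For an ample divisor $A$ on $R$ and a rational $\varepsilon>0$, the class $K_R+\varepsilon A$ is effective. Its pullback to the very general fiber $X$ remains effective. Letting $\varepsilon$ tend to zero gives $\deg_h\mathcal N\geq0$.

Suppose that $\psi|_X$ is not constant, so that $\mathcal N\to\Omega_X$ is non-zero. Its kernel lies in a trivial bundle, so its image has non-negative degree. As $\Omega_X$ is slope stable of degree zero, this image has full rank. Consequently, $\cO_X^{\oplus N}\to\mathcal Q$ is generically surjective.

Choose a trivial subbundle that maps to $\mathcal Q$ by a generic isomorphism. The determinant of this map cannot vanish along a divisor, because $\deg_h\mathcal Q\leq0$. Thus $\mathcal Q^\vee$ is a non-zero trivial subsheaf of $T_\cX|_X$. This contradicts $H^0(X,T_\cX|_X)=0$.
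\end{proof}

\begin{lemma}\label{lem:aj}
Let $z\in\CH^2(\cX)^G$ be homologically trivial on the fibers. After shrinking $B$, there are a smooth projective $G$-equivariant compactification $\overline\cX$ of $\cX$ and a $G$-invariant extension $\overline z$ of $z$ that is homologically trivial and has trivial Abel--Jacobi invariant, with rational coefficients.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:BL}(ii), we can shrink $B$ equivariantly so that $z$ is homologically trivial on $\cX$. Choose $\overline\cX$ such that its boundary is a simple normal crossing divisor $\bigcup E_i$. By Deligne's theory of weights, the sequences
\begin{equation}\label{eq:gysin}
\bigoplus_iH^{j-2}(E_i,\bbQ)(-1)\to H^j(\overline\cX,\bbQ)\to H^j(\cX,\bbQ)
\end{equation}
are exact. Take $j=4$. Polarizable Hodge structures are semisimple, so the class of any extension of $z$ comes from Hodge classes on the $E_i$. These are classes of divisors. Subtracting them gives a homologically trivial extension $\overline z$.

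Next, we show that $H^3(\cX,\bbQ)$ has no part of weight three. Since the fibers have no odd cohomology, the graded pieces of the Leray filtration are $H^3(B,\bbQ)$ and $H^1(B,R^2f_*\bbQ)$. The variation $R^2f_*\bbQ=\bbQ\oplus L_\bbQ$ extends to $\Gamma'\backslash D$. Restriction from $\Gamma'\backslash D$ to its open subset $B$ is surjective on the part of lowest weight, which is three in both cases. The claim now follows from Theorem \ref{thm:BL}(i).

Hence the first map in \eqref{eq:gysin} is surjective for $j=3$, and $\prod\Pic^0(E_i)$ surjects onto the intermediate Jacobian of $H^3(\overline\cX)$. A second correction supported on the boundary makes the Abel--Jacobi invariant of $\overline z$ trivial. Finally, we average over $G$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Assume that $W$ is uniruled. If $z\in\CH^2(\cU)$ is homologically trivial on one fiber, then its restriction to every fiber is zero.
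\end{theorem}

\begin{proof}
The cycle $z$ is homologically trivial on all fibers, so we may choose $\overline\cX$ and $\overline z$ as in Lemma \ref{lem:aj}. Take $W$ to be a resolution of $\overline\cX/G$. Choose a smooth projective variety $\widetilde\cX$ with a birational morphism $\beta\colon\widetilde\cX\to\overline\cX$ and a compatible morphism $q\colon\widetilde\cX\to W$.

With rational coefficients, invariant cycles descend to a finite quotient of a smooth variety, and they can be pulled back from it \cite[Ex.\ 17.4.10]{Ful}. This gives $z_W\in\CH^2(W)$ with $q^*z_W=\beta^*\overline z$. Applying $q_*$ shows that the cohomology class and the Abel--Jacobi invariant of $z_W$ vanish.

The same then holds for the restriction of $z_W$ to a general fiber $W_r$ of $\rho$. This fiber is smooth, projective and rationally connected, so $\CH_0(W_r)=\bbQ$. By Bloch and Srinivas \cite[Thm.\ 1]{BS}, the Abel--Jacobi map is injective on homologically trivial cycles of codimension two on such a variety. Therefore $z_W|_{W_r}=0$.

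Let $X$ be a very general fiber of $f$. By Lemma \ref{lem:mrc}, the morphism $q$ maps the smooth variety $\beta^{-1}(X)$ into some $W_r$. So $\beta^*\overline z$ vanishes on $\beta^{-1}(X)$. Pushing forward along the birational morphism $\beta^{-1}(X)\to X$ gives $z|_X=0$. By specialization, $z$ vanishes on every fiber of the original family, see \cite[Lem.\ 3.2]{Voi}.
\end{proof}

\begin{theorem}\label{thm:og10franchetta}
Let $\cU$ be the universal family over the moduli stack with coarse space $M_2^1$ or $M_{12}^3$. Then the coarse space of $\cU$ is uniruled. For every fiber $(X,h)$, the image of $\CH^2(\cU)\to\CH^2(X)$ is spanned by $h^2$ and $c_2(X)$, and it injects into $H^4(X,\bbQ)$.
\end{theorem}

\begin{proof}
Here $N+n=26$. Theorem \ref{thm:slopes} and Proposition \ref{prop:universal} give the uniruledness, and Theorem \ref{thm:criterion} gives the injectivity.

We have $H^4(X,\bbQ)=\operatorname{Sym}^2H^2(X,\bbQ)$ by \cite{dCRS}. Its invariants under the polarized monodromy group are spanned by $h^2$ and the dual of the Beauville--Bogomolov form. The class $c_2(X)$ is non-zero and invariant under the full monodromy group, so it is a non-zero multiple of this dual form. Both $h^2$ and $c_2(X)$ are restrictions of cycles on $\cU$. Given $z\in\CH^2(\cU)$, we subtract the linear combination of these two cycles that has the same class on the fibers, and apply Theorem \ref{thm:criterion}.
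\end{proof}

\begin{remark}
For K3$^{[n]}$-type, Proposition \ref{prop:recursion}, Proposition \ref{prop:universal} and Theorem \ref{thm:criterion} prove Conjecture \ref{conj:franchetta} in codimension two whenever the discriminant $\Delta$ of $h^\perp$ satisfies $(n+20)\sqrt\Delta<82$. This includes double EPW sextics and EPW cubes, where $\Delta=4$, and Debarre--Voisin fourfolds, where $\Delta=11$. The argument says nothing about cycles of higher codimension.
\end{remark}

\begin{thebibliography}{BBFW24}

\bibitem[BBBF22]{BBBF} I. Barros, P. Beri, E. Brakkee and L. Flapan. \emph{Kodaira dimension of moduli spaces of hyperk\"ahler manifolds}. arXiv:2212.12586.

\bibitem[BBFW24]{BBFW} I. Barros, P. Beri, L. Flapan and B. Williams. \emph{Cones of Noether--Lefschetz divisors and moduli spaces of hyperk\"ahler manifolds}. arXiv:2407.07622.

\bibitem[BL19]{BL} N. Bergeron and Z. Li. \emph{Tautological classes on moduli spaces of hyper-K\"ahler manifolds}. Duke Math. J. 168 (2019). Erratum: arXiv:2105.12783.

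\bibitem[BS83]{BS} S. Bloch and V. Srinivas. \emph{Remarks on correspondences and algebraic cycles}. Amer. J. Math. 105 (1983).

\bibitem[BKPS98]{BKPS} R. Borcherds, L. Katzarkov, T. Pantev and N. Shepherd-Barron. \emph{Families of K3 surfaces}. J. Algebraic Geom. 7 (1998).

\bibitem[BDPP13]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell. \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}. J. Algebraic Geom. 22 (2013).

\bibitem[BK03]{BKuhn} J. H. Bruinier and U. K\"uhn. \emph{Integrals of automorphic Green's functions associated to Heegner divisors}. Int. Math. Res. Not. (2003).

\bibitem[BK01]{BKuss} J. H. Bruinier and M. Kuss. \emph{Eisenstein series attached to lattices and modular forms on orthogonal groups}. Manuscripta Math. 106 (2001).

\bibitem[dCRS21]{dCRS} M. A. de Cataldo, A. Rapagnetta and G. Sacc\`a. \emph{The Hodge numbers of O'Grady 10 via Ng\^o strings}. J. Math. Pures Appl. 156 (2021).

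\bibitem[FLV19]{FLV} L. Fu, R. Laterveer and C. Vial. \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties}. With an appendix joint with M. Shen. J. Math. Pures Appl. 130 (2019). Part II: arXiv:2002.05490.

\bibitem[Ful98]{Ful} W. Fulton. \emph{Intersection theory}. 2nd ed. Springer, 1998.

\bibitem[GHS03]{GHSt} T. Graber, J. Harris and J. Starr. \emph{Families of rationally connected varieties}. J. Amer. Math. Soc. 16 (2003).

\bibitem[GH14]{GH} V. Gritsenko and K. Hulek. \emph{Uniruledness of orthogonal modular varieties}. J. Algebraic Geom. 23 (2014).

\bibitem[GHS11]{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran. \emph{Moduli spaces of polarized symplectic O'Grady varieties and Borcherds products}. J. Differential Geom. 88 (2011).

\bibitem[Huy99]{Huy} D. Huybrechts. \emph{Compact hyperk\"ahler manifolds: basic results}. Invent. Math. 135 (1999).

\bibitem[JS26]{JS} \emph{Report on the first Jane Street Math+AI Workshop}. arXiv:2612.50916.

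\bibitem[Kud03]{Kud} S. Kudla. \emph{Integrals of Borcherds forms}. Compositio Math. 137 (2003).

\bibitem[Loo03]{Loo} E. Looijenga. \emph{Compactifications defined by arrangements, II}. Duke Math. J. 119 (2003).

\bibitem[Lu26]{Lu} Y. Lu. \emph{Rationally connectedness and O'Grady's generalized Franchetta conjecture for K3 surfaces}. arXiv:2609.36909.

\bibitem[Ma22]{Ma} S. Ma. \emph{Kodaira dimension of universal holomorphic symplectic varieties}. J. Inst. Math. Jussieu 21 (2022).

\bibitem[Mar10]{MarG} E. Markman. \emph{Modular Galois covers associated to symplectic resolutions of singularities}. J. Reine Angew. Math. 644 (2010).

\bibitem[Mar11]{MarS} E. Markman. \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}. In: Complex and differential geometry. Springer, 2011.

\bibitem[Mar13]{MarP} E. Markman. \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}. Kyoto J. Math. 53 (2013).

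\bibitem[MZ13]{MZ} D. Matsushita and D.-Q. Zhang. \emph{Zariski F-decomposition and Lagrangian fibration on hyperk\"ahler manifolds}. Math. Res. Lett. 20 (2013).

\bibitem[MO22]{MO} G. Mongardi and C. Onorati. \emph{Birational geometry of irreducible holomorphic symplectic tenfolds of O'Grady type}. Math. Z. 300 (2022).

\bibitem[MW17]{MW} G. Mongardi and M. Wandel. \emph{Automorphisms of O'Grady's manifolds acting trivially on cohomology}. Algebr. Geom. 4 (2017).

\bibitem[Nam01]{Nam} Y. Namikawa. \emph{Deformation theory of singular symplectic $n$-folds}. Math. Ann. 319 (2001).

\bibitem[Ono22]{Ono} C. Onorati. \emph{On the monodromy group of desingularised moduli spaces of sheaves on K3 surfaces}. J. Algebraic Geom. 31 (2022).

\bibitem[Rap08]{Rap} A. Rapagnetta. \emph{On the Beauville form of the known irreducible symplectic varieties}. Math. Ann. 340 (2008).

\bibitem[Voi14]{Voi} C. Voisin. \emph{Chow rings, decomposition of the diagonal, and the topology of families}. Ann. of Math. Stud. 187. Princeton University Press, 2014.

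\end{thebibliography}
\end{document}
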